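# The minimum modulus of random polynomials: finite variance and heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook and Nguyen proved that the minimum modulus on the unit circle of a Kac polynomial with centered sub-Gaussian coefficients is asymptotically exponential. We prove this for coefficients of finite variance and arbitrary mean. For real coefficients we show that finite variance is also necessary at the usual scale. We then identify the limit laws throughout the Feller class, which includes all stable domains of attraction. They are mixtures of exponential laws, and are exponential exactly in the Gaussian domain of attraction.

## 1. Introduction

Let $\xi_0,\xi_1,\dots$ be iid copies of a non-constant real or complex random variable $\xi$. We study the Kac polynomial and its minimum modulus,
$$F_n(z)=\sum_{j=0}^n\xi_jz^j,\qquad m_n=\min_{|z|=1}|F_n(z)|.$$
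Littlewood [Li] asked whether $m_n$ is typically $o(1)$ for random signs, and Kashin [Ka] proved that it is. Konyagin [Ko] lowered the bound to $n^{-1/2+\varepsilon}$, and Konyagin and Schlag [KS] showed that the exponent $1/2$ is sharp. Yakir and Zeitouni found the limit law for Gaussian coefficients, and Cook and Nguyen proved its universality.

**Theorem 1.1** ([YZ], [CN]). *Let $\xi$ be centered and sub-Gaussian with unit variance, and either real or with iid real and imaginary parts. Then $\sqrt n\,m_n$ has the same exponential limit law as for Gaussian coefficients of the same type.*

It is remarked in [CN] that a finite moment of large, unspecified order would suffice. The later applications of that method to roots [CNYZ, MY] also assume sub-Gaussian tails. Our first result gives the exact moment condition.

**Theorem 1.2** (Main result).

*(a) Suppose $s^2=\mathbf E|\xi-\mathbf E\xi|^2<\infty$, and that $\xi$ is either real ($\beta=1$) or not supported on a line in $\mathbb C$ ($\beta=2$). Then for every $\tau>0$,*
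$$\mathbf P(\sqrt n\,m_n>s\tau)\to\exp\big(-\beta\sqrt{\pi/12}\;\tau\big).$$

*(b) If $\xi$ is real and $\mathbf E\xi^2=\infty$, then the sequence $\sqrt n\,m_n$ is not tight.*

**Remark 1.3.** In the normalization of [YZ, CN] the rate in (a) is $\beta\sqrt{\pi/3}$. The value $2\sqrt{\pi/3}$ is quoted in [CN] for both types of coefficients. For real $\xi$ it must be halved, because $|F_n(\bar z)|=|F_n(z)|$. This does not affect the comparison theorem proved there.

To describe what happens for infinite variance, let $\tilde\xi=\xi-\xi'$ with $\xi'$ an independent copy, and put
$$\ell(x)=\mathbf E[|\xi|^2;|\xi|\le x],\qquad H(x)=\mathbf E\min(|\xi|^2/x^2,1).$$

**Definition 1.4.** We call $\xi$ *admissible* if it satisfies Feller's condition
$$\limsup_{x\to\infty}x^2\,\mathbf P(|\xi|>x)/\ell(x)<\infty,\tag{1.1}$$
and either $\xi$ is real ($\beta=1$), or there is $c>0$ such that
$$\mathbf E[(\operatorname{Re}\omega\tilde\xi)^2;|\tilde\xi|\le x]\ge c\,\mathbf E[|\tilde\xi|^2;|\tilde\xi|\le x]\tag{1.2}$$
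for all $|\omega|=1$ and all large $x$ ($\beta=2$).

Condition (1.1) holds in every stable or Gaussian domain of attraction. Condition (1.2) holds for iid real and imaginary parts and for rotation invariant laws.

Choose $b_n$ with $nH(b_n)\asymp1$. Let $\mu=\mathbf E\xi$ if the variance is finite, and $\mu=0$ otherwise. For admissible $\xi$ the measures on the left of (1.3) are bounded and tight (Section 2.1). Hence along subsequences they converge weakly on $[0,\infty)$:
$$n\min(a^2,1)\,\mathbf P(|\xi-\mu|/b_n\in da)\to\sigma^2\delta_0+\min(a^2,1)\,\Pi(da),\tag{1.3}$$
where $\Pi$ is a measure on $(0,\infty)$.

Let $(a_l,t_l)$ be a Poisson process of intensity $\Pi\times\mathrm{Leb}$ on $(0,\infty)\times[-\frac12,\frac12]$, with $a_1\ge a_2\ge\cdots$. Take independent uniform angles $\theta_l$ and standard complex Gaussians $N_1,N_2$, and set
$$U=\sigma N_1+\sum_la_le^{i\theta_l},\qquad V=\frac{\sigma N_2}{\sqrt{12}}+\sum_lit_la_le^{i\theta_l}.$$

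**Theorem 1.5** (General limit law). *Let $\xi$ be admissible, and let $n\to\infty$ along a sequence satisfying (1.3). Given the Poisson process, $(U,V)$ almost surely has a continuous density $f$ on $\mathbb C^2$. The random variable*
$$\Lambda=2\pi\int_{\mathbb C}|v|f(0,v)\,dv$$
*is almost surely finite, and for every $\tau>0$,*
$$\mathbf P(nm_n>\tau b_n)\to\mathbf E\,e^{-\beta\tau\Lambda}.$$

**Corollary 1.6.** *For admissible $\xi$, some deterministic rescaling of $m_n$ has an exponential limit law if and only if $\ell$ is slowly varying. If $\ell$ is slowly varying and unbounded, and $n\ell(b_n)\sim b_n^2$, then $\mathbf P(nm_n>\tau b_n)\to\exp(-\beta\sqrt{\pi/12}\,\tau)$.*

**Corollary 1.7.** *Let $\xi$ be real or satisfy (1.2). Suppose $\mathbf P(|\xi|>x)$ is regularly varying of index $-\alpha$, where $0<\alpha<2$, and $n\mathbf P(|\xi|>b_n)\to1$. Then Theorem 1.5 holds along all $n$, with $\sigma=0$ and $\Pi(a,\infty)=a^{-\alpha}$. The rate $\Lambda$ is not constant. It is almost surely positive if $\alpha\ge1$, and vanishes with positive probability if $\alpha<1$.*

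Thus each stable index has a universal limit law, which does not depend on the skewness of $\xi$. We claim no limit law when (1.1) fails.

A random limit for the empirical distribution of heavy-tailed Fourier sums was found by Freedman and Lane [FL]; see also Knight [Kn]. Local limits for real roots of trigonometric polynomials with such coefficients are given in [IKM]. Those results concern values on the scale $b_n$, whereas $m_n$ has order $b_n/n$.

### 1.1. Some comments on the proof

We detect near-minima by linearizing on a mesh, as in [YZ, CN]. We discard arcs near rational angles, as in [KS, CN], and compute factorial moments, as in [CNYZ]. The Edgeworth expansion of [CN] needs many moments and a Gaussian limit, so we replace it by three arguments.

1. We bound the characteristic function of the values and derivatives at several points by an integrable function, uniformly in $n$. The use of Dirichlet's theorem and twisted differences comes from [CN]. A doubling argument then moves any polynomially large frequency to a prescribed moderate size. Local limit theorems follow by dominated convergence.
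2. We compute moments jointly with the empirical law of the polynomial and its derivative. This shows that the number of near-minima is conditionally Poisson, with no need to control the growth of the moments of $\Lambda$.
3. We bound the probability of a close approach to the origin by the expected arc length inside a small disc. This estimate tolerates very large deterministic perturbations, which lets us treat a nonzero mean and prove Theorem 1.2(b).

### 1.2. Organization

Section 2 reduces the problem to counting mesh points, and Section 3 states the estimates for the associated random walk. Sections 4–6 prove Theorem 1.5. Section 7 derives Theorem 1.2(a) and the corollaries, and Section 8 proves Theorem 1.2(b). The characteristic function bound is proved in Section 9.

### 1.3. Notation

We write $f\ll g$ for $f=O(g)$, with constants independent of $n$, and $n$ is always large. Put $d(x)=\operatorname{dist}(x,2\pi\mathbb Z)$. For a random variable $X$, $\tilde X$ is the difference of two independent copies, and $(X)_k=X(X-1)\cdots(X-k+1)$.

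For $\eta=(\eta^1,\eta^2)\in\mathbb C^2$ let $\langle\eta,(w,v)\rangle=\operatorname{Re}(\eta^1w+\eta^2v)$. For a measure $\nu$ on $\mathbb C^2$ let $\hat\nu(\eta)=\int e^{i\langle\eta,\cdot\rangle}d\nu$. The Bessel function $J_0(t)=\mathbf Ee^{it\cos\theta_1}$ satisfies $|J_0(t)|\le(1+ct^2)^{-1/4}$.

We use two classical inequalities [Es]. For a random vector $X\in\mathbb R^m$, and for iid real $Y_1,\dots,Y_m$,
$$\sup_w\mathbf P(|X-w|\le1)\le C_m\int_{|\eta|\le1}|\mathbf Ee^{i\eta\cdot X}|\,d\eta,\tag{1.4}$$
$$\sup_w\mathbf P\Big(\Big|\sum Y_j-w\Big|\le r\Big)\le C\big(m\,\mathbf E\min(\tilde Y_1^2/r^2,1)\big)^{-1/2}.\tag{1.5}$$

## 2. Preliminary reductions

Through Section 6 we work under the hypotheses of Theorem 1.5, unless stated otherwise.

### 2.1. Truncation

Define $H_\mu$ and $\tilde H$ like $H$, with $\xi-\mu$ and $\tilde\xi$ in place of $\xi$.

**Lemma 2.1.** *For any non-constant $\xi$ we have $H\asymp H_\mu\asymp\tilde H$ at infinity. Under (1.1) there is $\gamma\in(0,1/8]$ such that, for large $x$ and all $t\ge1$,*
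$$H(tx)\le t^{-8\gamma}H(x),\qquad\mathbf E[|\tilde\xi|^2;|\tilde\xi|\le x]\gg x^2H(x).$$

*Proof.* The function $x^2\tilde H(x)$ is positive and nondecreasing. Choose $a$ with $\mathbf P(|\xi'-\mu|\le a)\ge1/2$. On this event $|\xi-\mu|\le|\tilde\xi|+a$, so $H_\mu\ll\tilde H+x^{-2}\ll\tilde H$. Also $\tilde H\le4H_\mu$. The same argument applies with $\mu=0$.

The function $H$ is locally absolutely continuous, with $H'=-2\ell(x)/x^3$. By (1.1), $H'\le-8\gamma H/x$ for some $\gamma>0$ and large $x$, which gives the first bound. Hence $\tilde H(tx)\le\tilde H(x)/2$ for some fixed $t$ and large $x$. The second bound follows from
$$\tilde H(x)-\tilde H(tx)\le x^{-2}\,\mathbf E[|\tilde\xi|^2;|\tilde\xi|\le tx].\qquad\square$$

It follows that $b_n\gg\sqrt n$ and, uniformly in $M\ge1$,
$$n\,\mathbf P(|\xi-\mu|>Mb_n)\ll M^{-8\gamma}.\tag{2.1}$$
Since also $nH_\mu(b_n)\asymp1$, the measures in (1.3) are bounded and tight.

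Fix $M\ge1$ with $\Pi(\{M\})=0$. Put $\xi^*=(\xi-\mu)\mathbf 1_{|\xi-\mu|\le Mb_n}$ and $\zeta=(\mu+\xi^*)/b_n$, and define $\zeta_j$ from $\xi_j$ in the same way. Let
$$u_j=\frac jn-\frac12,\qquad P(x)=\sum_{j=0}^n\zeta_je^{inu_jx},\qquad S(x)=\big(P(x),P'(x)/n\big).$$
By (2.1), $|F_n(e^{ix})|=b_n|P(x)|$ for all $x$, except with probability $O(M^{-8\gamma})$.

The variable $\zeta$ is bounded, and for some $c_0,C_0>0$ it satisfies
$$n\,\mathbf E|\zeta|^2\le C_0,\tag{A}$$
$$n\,\mathbf E[(\operatorname{Re}\omega t\tilde\zeta)^2;|t\tilde\zeta|\le1]\ge c_0t^{8\gamma}-C_0\qquad(0<t\le n^{1/3}).\tag{B}$$
Here and below, (B) means that either $\beta=1$, $\zeta$ is real and $\omega=1$, or $\beta=2$ and the bound holds for all $|\omega|=1$.

Property (A) follows from $nH_\mu(Mb_n)\ll1$. For (B) we may assume $t\ge1$. Replacing $\tilde\zeta$ by $\tilde\xi/b_n$ changes the left side by $O(1)$, by (2.1). Lemma 2.1 and (1.2) then give the lower bound $cnH(b_n/t)\gg t^{8\gamma}$.

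We have $\mathbf EP(x)=\mathbf E\zeta\cdot\sin(\frac{n+1}2x)/\sin\frac x2$. By (A),
$$|\mathbf EP^{(m)}(x)|\ll n^{m-1/2}/d(x)\qquad(d(x)\ge1/n,\ 0\le m\le2).\tag{2.2}$$

Let $\nu$ be the conditional law of $(U,V)$, given the Poisson process, after the points with $a_l>M$ have been deleted. Until the last paragraph of Section 6, $f$ and $\Lambda$ refer to $\nu$.

### 2.2. Smooth points and bad arcs

Put $\kappa=\gamma/200$.

**Definition 2.2.** A point $x$ is *smooth* if $d(qx)\ge n^{-1+2\kappa}$ for all integers $1\le q\le n^\kappa$. Let $\mathcal G$ be the set of smooth $x\in[0,\beta\pi]$ with $d(x)\ge n^{-1/4}$.

The non-smooth points of $[0,2\pi]$ form $O(n^{2\kappa})$ intervals of total length $O(n^{-1+3\kappa})$. The minimum of $|P|$ is attained on $[0,\beta\pi]$, since $|P|$ is even when $\beta=1$. The next lemma is proved in Section 4.

**Lemma 2.3.** *Fix $\tau>0$. With probability $1-o(1)$, $|P(x)|>\tau/n$ for all $x$ within distance $1/n$ of $[0,\beta\pi]\setminus\mathcal G$.*

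### 2.3. Passage to local linearizations

Let $\mathcal E$ be the event that $|P''(x)|\le n^2\log^2n$ whenever $d(x)\ge n^{-1/4}/2$. The centered part of $P''(x)/n^2$ is a sum of independent bounded terms with total variance $O(1)$. Apply Bernstein's tail inequality on a net of spacing $n^{-3}$, and use $|P'''|\ll n^4$ and (2.2). This gives $\mathbf P(\mathcal E^c)\ll e^{-c\log^2n}$.

Define
$$x_a=2\pi a/n^2,\qquad\mathcal A=\{a\in\mathbb Z:x_a\in\mathcal G\},\qquad\mathbf z_a=\big(nP(x_a),P'(x_a)/n\big).$$
Then $|\mathcal A|\sim\beta n^2/2$. On $\mathcal E$, if $a\in\mathcal A$, $\mathbf z_a=(w,v)$ and $|y|\le n$, then
$$nP\Big(x_a+\frac y{n^2}\Big)=w+yv+O\Big(\frac{y^2\log^2n}n\Big),\qquad\frac1nP'\Big(x_a+\frac y{n^2}\Big)=v+O\Big(\frac{|y|\log^2n}n\Big).\tag{2.3}$$
The line $y\mapsto w+yv$ is closest to the origin at $y=Y$, where its modulus is $|Z|$, with
$$Y(w,v)=-\frac{\operatorname{Re}(w\bar v)}{|v|^2},\qquad Z(w,v)=\frac{\operatorname{Im}(w\bar v)}{|v|}.$$
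For $\tau>0$ and $L\ge4$ set
$$\Omega=\{|Z|\le\tau,\ |Y|\le\pi-L^{-4},\ L^{-1}\le|v|\le L\},\qquad X_n(\tau,L)=\#\{a\in\mathcal A:\mathbf z_a\in\Omega\}.$$

**Lemma 2.4.** *On $\mathcal E$, distinct indices $a,a'$ counted by $X_n$ satisfy $|x_a-x_{a'}|>1/(n\log^3n)$.*

*Proof.* Otherwise $y=2\pi(a'-a)$ satisfies $2\pi\le|y|\le n/\log^3n$. Write $\mathbf z_a=(w,v)$ and $\mathbf z_{a'}=(w',v')$. By (2.3), $w'=w+yv+O(|y|/\log n)$. Since $\Omega$ is bounded and $|v|\ge1/L$, this forces $y=O(1)$. Now (2.3) gives $Y(w',v')=Y(w,v)-y+o(1)$. This is impossible, as both values of $|Y|$ are at most $\pi-L^{-4}$. $\square$

The main step, proved in Section 5, is the following.

**Proposition 2.5.** *Almost surely $\nu$ has a bounded continuous density $f$, and*
$$\mathbf P(X_n(\tau,L)=0)\to\mathbf Ee^{-\beta\tau\Lambda_L},\qquad\Lambda_L=2(\pi-L^{-4})\int_{1/L\le|v|\le L}|v|f(0,v)\,dv.$$
*Moreover, there is a constant $C$ such that, for every compact $\Omega'\subset\mathbb C^2$ with Lebesgue-null boundary,*
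$$\limsup_n\mathbf E\,\#\{a\in\mathcal A:\mathbf z_a\in\Omega'\}\le C\operatorname{Leb}(\Omega').$$

## 3. The random walk in phase space

For $\mathbf x\in\mathbb R^k$ and $\eta=(\eta_1,\dots,\eta_k)\in(\mathbb C^2)^k$ put
$$\psi_\eta(j)=\sum_{r=1}^k(\eta_r^1+iu_j\eta_r^2)e^{inu_jx_r},\qquad\text{so that}\qquad\sum_r\langle\eta_r,S(x_r)\rangle=\sum_{j=0}^n\operatorname{Re}(\zeta_j\psi_\eta(j)).$$
Let $\rho(\mathbf x)$ be the minimum of $1$ and the numbers $n\,d(x_r-x_s)$ for $r\ne s$. If $\beta=1$, include also the numbers $n\,d(x_r+x_s)$ for all $r,s$. A single smooth point has $\rho=1$.

### 3.1. Control on the characteristic function

**Theorem 3.1.** *For each $k\ge1$ there is $\varepsilon=\varepsilon(k,\gamma)>0$ with the following property. Let $\zeta=\zeta^{(n)}$ be any variables satisfying (A) and (B). Let $\mathcal J$ consist of all but at most $\varepsilon n$ points of an interval in $\{0,\dots,n\}$ with at least $n/3$ points. Let $\chi_j\in\mathbb C$ satisfy $|\chi_j|\le B$. Then*
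$$\Big|\mathbf E\exp\Big(i\sum_{j\in\mathcal J}\operatorname{Re}\big(\zeta_j(\psi_\eta(j)+\chi_j)\big)\Big)\Big|\le C\exp\big(-c\rho(\mathbf x)^{16k}|\eta|^\gamma\big)$$
*for $|\eta|\le n^{1/4}$. If every $x_r$ is smooth, the bound holds for $|\eta|\le n^2$. The constants depend only on $k,\gamma,c_0,C_0,B$.*

The proof is in Section 9. Rescaling (1.4) gives two small ball estimates. First, for $k=1$,
$$\sup_w\mathbf P\Big(\Big|\sum_{j\in\mathcal J}\zeta_je^{inu_jx}-w\Big|\le\delta\Big)\ll\rho(x)^{-32/\gamma}\delta^2,\tag{3.1}$$
provided that $\delta\ge n^{-1/4}$, or that $x$ is smooth and $\delta\ge n^{-3/2}$. Second, for smooth $x_1,\dots,x_k$ and $\delta_1,\delta_2\ge n^{-3/2}$,
$$\mathbf P\big(|P(x_r)|\le\delta_1,\ |P'(x_r)|\le n\delta_2\text{ for all }r\big)\ll\rho(\mathbf x)^{-64k^2/\gamma}(\delta_1\delta_2)^{2k}.\tag{3.2}$$

### 3.2. The empirical law

Let $\nu_n$ be the image under $S$ of the uniform probability measure on $[0,\beta\pi]$.

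**Lemma 3.2.** *The random measures $\nu_n$ converge in distribution to $\nu$.*

*Proof.* By (A) and (2.2), $\mathbf E|S(x)|^2\ll1$ for $d(x)\ge n^{-1/4}$, so $(\nu_n)$ is tight. It suffices to show $\mathbf E\prod_r\hat\nu_n(\eta_r)\to\mathbf E\prod_r\hat\nu(\eta_r)$ for all $k$ and $\eta$. By bounded convergence, it is enough to prove
$$\mathbf E\exp\Big(i\sum_r\langle\eta_r,S(x_r)\rangle\Big)\to\mathbf E\prod_r\hat\nu(\eta_r)\tag{3.3}$$
when $x_1,\dots,x_k,2\pi$ are fixed and linearly independent over $\mathbb Q$.

Partial summation gives $\sum_j\psi_\eta(j)=O(1)$, and $\mathbf E\zeta\to0$. So we may replace $\zeta$ by $\zeta^\circ=\zeta-\mathbf E\zeta$. By (A), the functions $g_n(z)=n(\mathbf Ee^{i\operatorname{Re}(z\zeta^\circ)}-1)$ are uniformly bounded and uniformly Lipschitz on bounded sets. The left side of (3.3) is therefore
$$\exp\Big(\frac1n\sum_jg_n(\psi_\eta(j))\Big)+o(1).$$
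By Weyl's criterion, the points $(u_j,e^{inu_jx_1},\dots,e^{inu_jx_k})$ equidistribute in $[-\frac12,\frac12]\times\mathbb T^k$. By equicontinuity, the exponent equals $n\mathbf EA(|\zeta^\circ|)+o(1)$, where
$$A(a)=\int_{-1/2}^{1/2}\Big(\prod_rJ_0(a|\eta_r^1+iu\eta_r^2|)-1\Big)du.$$

We claim that $e_n=\mathbf E\xi^*/b_n$ is $o(n^{-1/2})$. For finite variance this holds because $\mathbf E\xi^*\to0$. For infinite variance we have $b_n/\sqrt n\to\infty$, and Cauchy–Schwarz gives $|e_n|\le K/b_n+O(n^{-1/2}\mathbf P(|\xi|>K)^{1/2})$ for every $K$.

Now $\zeta^\circ=\xi^*/b_n-e_n$ and $|A'(a)|\ll a$. Hence, by (1.3),
$$n\mathbf EA(|\zeta^\circ|)=n\mathbf EA(|\xi^*|/b_n)+o(1)\to-\frac{\sigma^2}4\sum_r\Big(|\eta_r^1|^2+\frac{|\eta_r^2|^2}{12}\Big)+\int_{(0,M]}A\,d\Pi.$$
On the other hand,
$$\hat\nu(\eta_r)=e^{-\sigma^2(|\eta_r^1|^2+|\eta_r^2|^2/12)/4}\prod_{a_l\le M}J_0(a_l|\eta_r^1+it_l\eta_r^2|).$$
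The exponential formula for Poisson processes now gives (3.3). $\square$

## 4. Proof of Lemma 2.3 (bad arcs)

We prove two lemmas in a generality that also serves Section 8. Let $\mathcal B$ be the closed $1/n$-neighborhood of the set of $x$ that are non-smooth or have $d(x)<n^{-1/4}$.

**Lemma 4.1.** *Let $\zeta$ be any centered variable satisfying (A) and (B), and let $\mathcal J\subset\{0,\dots,n\}$ omit at most $\varepsilon(1,\gamma)n$ points. Put*
$$R(x)=\sum_{j\in\mathcal J}\zeta_je^{inu_jx},\qquad Q(x)=\sum_{j=0}^nq_je^{inu_jx},$$
*with deterministic $q_j$ satisfying $\sum|q_j|\le n^3$. Fix $\tau>0$. Uniformly in $Q$ and $\mathcal J$:*

*(a) with probability $1-o(1)$, $|Q+R|>\tau/n$ at all $x\in\mathcal B$ with $\rho(x)\ge n^{-\kappa}$;*

*(b) with probability at least $1-C\tau-o(1)$, $|Q+R|>\tau/n$ at all smooth points. Here $C$ depends only on $\gamma,c_0,C_0$.*

*Proof.* Write $R=R_1+R_2$, splitting the indices at $n/2$. By (A), $\mathbf E|R_i|^2+\mathbf E|R_i'/n|^2\ll1$. Condition on one half of the coefficients and apply (3.1) to the other. For $x,\delta$ as in (3.1) this gives
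$$\mathbf E\big[1+|R(x)|^2+|R'(x)/n|^2;\ |Q(x)+R(x)|\le2\delta\big]\ll\rho(x)^{-32/\gamma}\delta^2.\tag{4.1}$$
If $|Q+R|\le2\delta\le1$, then $1+|Q|^2\le3(1+|R|^2)$. Hence, for $\delta\le1/2$,
$$\mathbf E\big[|Q'+R'|;\ |Q+R|\le2\delta\big]\ll\rho^{-32/\gamma}\delta^2\Big(n+\frac{|Q'|}{1+|Q|^2}\Big).$$

Let $I$ be a closed interval on which $\rho\ge\rho_0$ and (3.1) applies. Suppose $\min_I|Q+R|\le\delta$. Then either the curve $Q+R$ starts in the disc of radius $2\delta$, or it has arc length at least $\delta$ inside that disc. By Markov's inequality,
$$\mathbf P\big(\min_I|Q+R|\le\delta\big)\ll\rho_0^{-32/\gamma}\,\delta\,\big(1+n|I|+\Theta(I)\big),\qquad\Theta(I)=\int_I\frac{|Q'|}{1+|Q|^2}.\tag{4.2}$$

A real monotone function $g$ satisfies $\int|g'|/(1+g^2)\le\pi$. Each of $\operatorname{Re}Q$ and $\operatorname{Im}Q$ is constant or has at most $n$ critical points in $[0,2\pi)$. So $\Theta([0,2\pi])\ll n$. Summing (4.2) with $\delta=\tau/n$ over the $O(n^{2\kappa})$ intervals of smooth points proves (b).

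On an interval of length $1/n$, the Taylor polynomial $T$ of $Q$ of degree $\lceil\log n\rceil$ satisfies $|Q-T|+|Q'-T'|\le1$. The real and imaginary parts of $T$ have $O(\log n)$ monotone pieces. Therefore $\Theta(I)\ll(1+n|I|)\log n$ for every $I$.

The points with $\rho\ge n^{-\kappa}$ that lie within $1/n$ of a non-smooth point are covered by $O(n^{2\kappa})$ intervals on which $\rho\ge n^{-\kappa}$, of total length $O(n^{-1+3\kappa})$. With $\delta=n^{-1/4}$, their contribution is
$$O\big(n^{32\kappa/\gamma+3\kappa-1/4}\log n\big)=o(1).$$
The other points in (a) are smooth and have $d(x)\le2n^{-1/4}$. With $\delta=\tau/n$, their contribution is $O(n^{-1/4}\log n)$. $\square$

**Lemma 4.2.** *Let $\zeta$ be any real variable satisfying (A) and $n\mathbf E\min(n^\kappa\tilde\zeta^2,1)\to\infty$, and let $P=\sum_{j=0}^n\zeta_je^{inu_jx}$. With probability $1-o(1)$, $|P(x)|\ge n^{-\kappa/2}/2$ whenever $d(2x)\le n^{-1-\kappa}$.*

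*Proof.* Let $x_0\in\{0,\pi\}$, and let $I$ be the interval of radius $n^{-1-\kappa}$ about $x_0$. Applying (1.5) to the even-indexed coefficients gives $|P(x_0)|\ge n^{-\kappa/2}$ with probability $1-o(1)$.

Write $P=Q+R$ with $Q=\mathbf EP$. Then $\mathbf E|R(x_0)|\ll1$ and $\mathbf E\int_I|R'|\ll n^{-\kappa}$. On $I$ we have $|Q'|\ll n(1+|Q(x_0)|)$. For $x_0=0$ this is the triangle inequality, and for $x_0=\pi$ it follows from (2.2). Since $|Q(x_0)|\le|P(x_0)|+|R(x_0)|$, with probability $1-o(1)$,
$$\sup_I|P-P(x_0)|\le O(n^{-\kappa})|P(x_0)|+n^{-2\kappa/3}\le|P(x_0)|/2.\qquad\square$$

Lemma 2.3 follows from Lemma 4.1(a) with $Q=\mathbf EP$ and $R=P-Q$, together with Lemma 4.2 when $\beta=1$. The second hypothesis of Lemma 4.2 follows from (B) with $t=n^{\kappa/2}$.

## 5. Proof of Proposition 2.5 (conditional moments)

Fix $k\ge1$. Let $\Psi\ge0$ be a function of a probability measure $\nu$ that is a polynomial in finitely many of the quantities $\operatorname{Re}\hat\nu(\theta)$ and $\operatorname{Im}\hat\nu(\theta)$, $\theta\in\mathbb C^2$.

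Let $\mathcal T\subset\mathcal A^k$ be the set of tuples with $\rho(x_{a_1},\dots,x_{a_k})=1$. When $\beta=1$, smoothness gives $d(x+x')\ge1/n$ for all $x,x'\in\mathcal G$. So in both cases $|\mathcal A^k\setminus\mathcal T|\ll n^{2k-1}$. Define
$$\Phi_n(\eta)=n^{-2k}\sum_{\mathcal T}\mathbf E\Big[\Psi(\nu_n)\exp\Big(i\sum_r\langle\eta_r,S(x_{a_r})\rangle\Big)\Big].$$

The weight $\Psi(\nu_n)$ is a finite linear combination of products of values of $\hat\nu_n$. Each product is an average of variables $\exp(i\sum_j\operatorname{Re}(\zeta_j\chi_j))$ with bounded deterministic $\chi_j$. Theorem 3.1 therefore gives
$$|\Phi_n(\eta)|\le Ce^{-c|\eta|^\gamma}\qquad(|\eta|\le n^2).\tag{5.1}$$

For $a\in\mathcal A$ and $|x-x_a|\le\pi/n^2$, (A) and (2.2) give $\mathbf E|S(x)-S(x_a)|\ll1/n$. Thus $|\mathcal A|^{-1}\sum_ae^{i\langle\theta,S(x_a)\rangle}-\hat\nu_n(\theta)\to0$ in probability for each $\theta$. By Lemma 3.2,
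$$\Phi_n(\eta)\to\Phi(\eta):=(\beta/2)^k\,\mathbf E\Big[\Psi(\nu)\prod_r\hat\nu(\eta_r)\Big].$$

Take $k=2$, $\Psi=1$ and $\eta=(\theta,-\theta)$. Then (5.1) yields $\mathbf E|\hat\nu(\theta)|^2\ll e^{-c|\theta|^\gamma}$. Since $|\hat\nu|\le1$, Minkowski's inequality shows that $\int|\hat\nu|$ has finite moments of all orders. So $\nu$ has a bounded continuous density $f$, and $\sup f$ has finite moments of all orders.

**The local limit.** Consider the positive measures on $(\mathbb C^2)^k$ given by
$$\lambda_n(E)=\sum_{\mathcal T}\mathbf E\big[\Psi(\nu_n);(\mathbf z_{a_1},\dots,\mathbf z_{a_k})\in E\big],\qquad d\lambda=(\beta/2)^k\,\mathbf E\Big[\Psi(\nu)\prod_rf(0,v_r)\Big]dw\,dv.$$
We compare them using band-limited test functions, as in the classical proof of local limit theorems [Br, Chapter 10].

Let $g(z)=\int\check g(\eta)e^{i\langle\eta,z\rangle}d\eta$ be integrable, with $\check g$ continuous and compactly supported. Write $\eta=(\eta^1,\eta^2)\in\mathbb C^k\times\mathbb C^k$. The substitution $\eta^1\mapsto\eta^1/n$ has Jacobian $n^{-2k}$, so
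$$\int g\,d\lambda_n=\int\check g(\eta^1/n,\eta^2)\Phi_n(\eta)\,d\eta\to\int\check g(0,\eta^2)\Phi(\eta)\,d\eta=\int g\,d\lambda.$$
The limit uses (5.1) and dominated convergence. The last equality is Fourier inversion.

There is a strictly positive function $g_0$ of this kind: convolve a nonzero nonnegative one with a Gaussian. Taking $g=g_0e^{i\langle\theta,\cdot\rangle}$ and applying Lévy's continuity theorem gives $g_0\lambda_n\to g_0\lambda$ weakly. Hence
$$\lambda_n(E)\to\lambda(E)\quad\text{for compact }E\text{ with Lebesgue-null boundary}.\tag{5.2}$$
For $k=1$ we have $\mathcal T=\mathcal A$, so the choice $\Psi=1$ proves the last assertion of the proposition.

**The moments.** Expand $\mathbf E[\Psi(\nu_n)(X_n)_k]$ as a sum over tuples of distinct indices.

- Tuples with $\rho<\log^{-3}n$ contribute $O(n^{2k}\mathbf P(\mathcal E^c))=o(1)$, by Lemma 2.4.
- Tuples with $\log^{-3}n\le\rho<1$ contribute $O(n^{2k-1}\cdot n^{-2k}\log^{O(1)}n)=o(1)$, by (3.2).
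- The remaining tuples contribute $\lambda_n(\Omega^k)$.

For $1/L\le|v|\le L$, the section of $\Omega$ at $v$ is a rectangle of area $4\tau(\pi-L^{-4})|v|$. So (5.2) gives
$$\mathbf E[\Psi(\nu_n)(X_n)_k]\to\mathbf E[\Psi(\nu)(\beta\tau\Lambda_L)^k].$$

In particular every moment of $X_n$ is bounded. Let $(X,\nu)$ be any subsequential limit in distribution of $(X_n,\nu_n)$. By uniform integrability,
$$\mathbf E[\Psi(\nu)(X)_k]=\mathbf E[\Psi(\nu)(\beta\tau\Lambda_L)^k].$$
Adding a constant removes the restriction $\Psi\ge0$. These functions $\Psi$ form an algebra of bounded functions generating $\sigma(\nu)$. By the monotone class theorem, $\mathbf E[(X)_k\mid\nu]=(\beta\tau\Lambda_L)^k$ for all $k$.

A Poisson law is determined by its moments. So, given $\nu$, the variable $X$ is Poisson with mean $\beta\tau\Lambda_L$. The proposition follows. $\square$

## 6. Proof of Theorem 1.5 (the limit law)

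Fix $0<\tau_-<\tau<\tau_+$ and $L\ge4$. On $\mathcal E$, if $X_n(\tau_-,L)\ge1$, then (2.3) gives $n\min|P|\le\tau$. Thus
$$\limsup\mathbf P(n\min|P|>\tau)\le\mathbf Ee^{-\beta\tau_-\Lambda_L}.\tag{6.1}$$

Conversely, suppose that $n\min|P|\le\tau$, and that $\mathcal E$ and the event of Lemma 2.3 hold. Let $x^*\in[0,\beta\pi]$ be a minimizer. Its $1/n$-neighborhood lies in $\mathcal G$. Hence $x^*=x_a+y/n^2$ for some $a\in\mathcal A$ and $|y|\le\pi$. Writing $\mathbf z_a=(w,v)$, we have $|w+yv|\le\tau+o(1)$. There are three cases, and the implied constants below do not depend on $L$.

*Case 1: $|v|<1/L$.* Then $|w|\le\tau+2$. By (3.2) and a union bound over $a$, this has probability $O(L^{-2})$.

*Case 2: $|v|>L$.* By (2.3), $|P'|\ge nL/2$ on $[x^*,x^*+n^{-2}]$. So the curve $P$ has an initial piece of length $1/n$ on this interval, along which $|P|\le(\tau+1)/n$. Therefore
$$\int_{\mathcal G}|P'|^2\,\mathbf 1_{|P|\le(\tau+1)/n}\,dx\ge L/2.$$
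By (4.1) and (2.2), the integral has expectation $O(1)$. This case has probability $O(1/L)$.

*Case 3: $1/L\le|v|\le L$.* Since $\operatorname{Re}(P\overline{P'})=0$ at $x^*$, (2.3) gives $Y(w,v)=y+o(1)$. Also $|Z(w,v)|\le\tau_+$. So either $X_n(\tau_+,L)\ge1$, or $\mathbf z_a$ lies in
$$\Omega'=\big\{|Z|\le\tau_+,\ \big||Y|-\pi\big|\le L^{-4},\ 1/L\le|v|\le L\big\}.$$
This set has measure $O(1/L)$. By Proposition 2.5, the second alternative has probability $O(1/L)+o(1)$.

Combining the cases,
$$\liminf\mathbf P(n\min|P|>\tau)\ge\mathbf Ee^{-\beta\tau_+\Lambda_L}-O(1/L).\tag{6.2}$$
Let $L\to\infty$, so that $\Lambda_L\uparrow\Lambda$, and then let $\tau_\pm\to\tau$. By (6.1) and (6.2), $\mathbf P(n\min|P|>\tau)\to\mathbf Ee^{-\beta\tau\Lambda}$.

Finally we remove the truncation. It changes the polynomial with probability $O(M^{-8\gamma})$, and changes the Poisson process with probability at most $\Pi(M,\infty)$. Letting $M\to\infty$ gives the existence of the density and the limit law in Theorem 1.5. Finiteness of $\Lambda$ is part of Lemma 7.1 below. $\square$

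## 7. Proof of Theorem 1.2(a) and the corollaries

From now on $f$ and $\Lambda$ refer to the full Poisson process. If $\sigma=0$ then $\Pi$ is infinite, since otherwise $(U,V)$ would have no density with positive probability.

**Lemma 7.1.**

*(i) Almost surely $\Lambda<\infty$. If $\Pi\ne0$, then $\mathbf P(\Lambda<\epsilon)>0$ for every $\epsilon>0$.*

*(ii) Almost surely, $\Lambda>0$ if $\sigma>0$ or $a_1<\sum_{l\ge2}a_l$, while $\Lambda=0$ if $\sigma=0$ and $a_1>\sum_{l\ge2}a_l$. In all cases $\mathbf P(\Lambda>0)>0$.*

*Proof.* Condition on the Poisson process. Split $(U,V)$ into two independent summands $(U_i,V_i)$. Each receives half of the Gaussian variance and a group of the points; if $\sigma=0$, both groups are to be infinite.

Each summand has a bounded continuous density $f_i$. This is clear if $\sigma>0$. If $\sigma=0$, take ten of its points, which have distinct $t_l$. For any $\eta$, at least nine of the numbers $|\eta^1+it_l\eta^2|$ are $\gg|\eta|$. So the characteristic function is $O(|\eta|^{-9/2})$, which is integrable on $\mathbb C^2$.

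Likewise $U_i$ has a bounded density, say with supremum $D_i$. Since $f=f_1*f_2$,
$$\Lambda\le2\pi\big(D_2\,\mathbf E|V_1|+D_1\,\mathbf E|V_2|\big),\tag{7.1}$$
where the expectations are conditional. This is finite because $\sum a_l^2<\infty$.

Suppose $\Pi([a,2a))>0$. Choose $K$ so that, with positive probability, the $a_l$ outside $[a,2a)$ have sum of squares at most $K$. For every $N$, with positive probability this happens and exactly $2N$ of the $a_l$ lie in $[a,2a)$. Put $N$ of them in each group. Then $\mathbf E|V_i|\ll\sqrt N$, and for large $N$,
$$D_i\ll\int_{\mathbb C}(1+ca^2|z|^2)^{-N/4}\,dz\ll1/N.$$
Now (7.1) gives $\Lambda\ll N^{-1/2}$, which proves (i).

If $\sigma>0$ then $f>0$ everywhere. Let $\sigma=0$. If $a_1>\sum_{l\ge2}a_l$, then $U$ avoids a neighborhood of $0$, so $\Lambda=0$.

If $a_1<\sum_{l\ge2}a_l$, choose $N$ with $a_1\le a_2+\dots+a_N$ and $\sum_{l>N}a_l^2<a_1^2/16$. Put the first $N$ points in the first group, and alternate the others. By the polygon inequality, the support of $\sum_{l\le N}a_le^{i\theta_l}$ is a disc about $0$ of radius at least $2a_1$. By Chebyshev's inequality, the support of $U_1$ contains $\Delta=\{|u|<a_1\}$, and $\mathbf P(U_2\in\Delta)>0$.

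Let $O_i$ be the projection of $\{f_i>0\}$ to the first coordinate. It is open and carries the law of $U_i$. So $O_1$ is dense in $\Delta$ and $-O_2$ meets $\Delta$, and therefore $O_1$ meets $-O_2$. This gives $f(0,v)>0$ for some $v$, hence $\Lambda>0$.

Finally, if $\Pi([a,2a))>0$, then with positive probability $a\le a_3\le a_1<2a$. In that case $a_1<a_2+a_3$. $\square$

If $\Pi=0$ and $\sigma=1$, then $U$ and $V$ are independent Gaussians, and
$$\Lambda=2\pi\cdot\frac1\pi\cdot\frac{\sqrt\pi}{2\sqrt{12}}=\sqrt{\pi/12}.\tag{7.2}$$

*Proof of Theorem 1.2(a).* Condition (1.1) holds because $x^2\mathbf P(|\xi|>x)\to0$. When $\beta=2$ the covariance matrix of $(\operatorname{Re}\xi,\operatorname{Im}\xi)$ is nonsingular, which gives (1.2). With $b_n=s\sqrt n$, the limit in (1.3) is $\delta_0$. Apply Theorem 1.5 and (7.2). $\square$

*Proof of Corollary 1.6.* The function $\ell$ is slowly varying if and only if $x^2\mathbf P(|\xi|>x)=o(\ell(x))$ [Fe, VIII.9]. If this holds and $\ell$ is unbounded, then the limit in (1.3) is $\delta_0$ for the stated $b_n$, and (7.2) applies. Bounded $\ell$ is covered by Theorem 1.2(a).

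If $\ell$ is not slowly varying, there are $y_i\to\infty$ with $\mathbf P(|\xi|>y_i)\gg H(y_i)$. Take $n=\lceil1/H(y_i)\rceil$ and $b_n=y_i$. Along a subsequence, (1.3) holds with $\Pi\ne0$.

Suppose $m_n/c_n$ converges in law to a standard exponential. Pass to a further subsequence on which $nc_n/b_n\to r\in[0,\infty]$. Then $\mathbf Ee^{-\beta\tau\Lambda}=e^{-\tau/r}$ for all $\tau>0$. So $\Lambda$ is almost surely equal to a constant in $[0,\infty]$, contradicting Lemma 7.1. $\square$

*Proof of Corollary 1.7.* Karamata's theorem gives $\ell(x)\sim\frac\alpha{2-\alpha}x^2\mathbf P(|\xi|>x)$. This yields (1.1), and (1.3) with the stated limit.

We may write $a_l=\Gamma_l^{-1/\alpha}$, where $\Gamma_l$ are the arrival times of a unit rate Poisson process. If $\alpha\ge1$, then $\sum a_l=\infty$ almost surely. If $\alpha<1$, the sum is finite, and $a_1>\sum_{l\ge2}a_l$ with positive probability. Apply Lemma 7.1. $\square$

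## 8. Proof of Theorem 1.2(b) (necessity of finite variance)

Let $\xi$ be real with $\mathbf E\xi^2=\infty$. We do not assume (1.1). Put $h(x)=\mathbf E\min(|\xi|,x)$.

**Case 1: $x\mathbf P(|\xi|>x)\ge c\,h(x)$ for some $c>0$ and an unbounded set of $x$.** For such $x$ let $n=\lfloor x/(8h(x))\rfloor$, which tends to infinity with $x$. Consider the $n+1$ disjoint events
$$|\xi_j|>x,\qquad\sum_{i\ne j}\min(|\xi_i|,x)<x/2.$$
By Markov's inequality, each has probability at least $\frac34\mathbf P(|\xi|>x)$. On each of them $m_n\ge x/2$. So $\mathbf P(m_n\ge x/2)\ge3c/32$, and tightness fails.

**Case 2: $x\mathbf P(|\xi|>x)=o(h(x))$.** Since $h'(x)=\mathbf P(|\xi|>x)$ almost everywhere, $h(x)=x^{o(1)}$. As $H(x)\le h(x)/x$, we get $x^{1/2}H(x)\to0$. So there is an unbounded set of $b$ such that
$$b^{1/2}H(b)\le y^{1/2}H(y)\qquad(1\le y\le b).\tag{8.1}$$
Let $b\to\infty$ in this set, and put $n=\lfloor1/H(b)\rfloor$. Then $\sqrt n\ll b\le(n+1)^2$. The event $\mathcal D=\{\max_{j\le n}|\xi_j|\le b\}$ has probability at least $e^{-1}-o(1)$. Fix $\tau>0$, and take $\gamma=1/8$ and $\kappa=\gamma/200$.

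First apply Lemma 4.2 to $\zeta=\xi\mathbf 1_{|\xi|\le b}/b$. We have $n\mathbf E\zeta^2\le1$. By Lemma 2.1 and (8.1),
$$n\mathbf E\min(n^\kappa\tilde\zeta^2,1)\ge n\tilde H(n^{-\kappa/2}b)-2\gg n^{\kappa/4}.$$
So on $\mathcal D$, outside an event of probability $o(1)$, we have $|F_n(e^{ix})|\ge n^{-\kappa/2}b/2>\tau/\sqrt n$ whenever $d(2x)\le n^{-1-\kappa}$.

For the other $x$, fix $L$ so large that $\mathbf P(|\xi|>L)<\varepsilon(1,\gamma)/2$. Let $s_L^2$ be the variance of $\xi$ conditioned on $|\xi|\le L$. Then $s_L\to\infty$ as $L\to\infty$.

Condition on $\mathcal J=\{j:|\xi_j|\le L\}$ and on the coefficients outside $\mathcal J$. These data determine $\mathcal D$. With probability $1-o(1)$, the set $\mathcal J$ omits at most $\varepsilon(1,\gamma)n$ points. Write
$$\frac{e^{-inx/2}F_n(e^{ix})}{s_L\sqrt n}=Q(x)+R(x),$$
where $Q$ is the conditional mean. On $\mathcal D$, the coefficients of $Q$ have absolute sum at most $n^3$.

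The coefficients of $R$, indexed by $\mathcal J$, are iid, real and centered. They have variance $1/n$ and size $O_L(n^{-1/2})$. So for large $n$ they satisfy (A) and (B) with $c_0=C_0=1$.

Both parts of Lemma 4.1 now apply, with $\tau/s_L$ in place of $\tau$. Together they cover every $x$ with $d(2x)\ge n^{-1-\kappa}$. Along our sequence we obtain
$$\liminf\mathbf P(\sqrt n\,m_n>\tau)\ge e^{-1}-C\tau/s_L,$$
with $C$ absolute. Let $L\to\infty$. Since $\tau$ was arbitrary, $\sqrt n\,m_n$ is not tight. $\square$

## 9. Proof of Theorem 3.1

Following the use of such norms in [TV, CN], define
$$\|z\|=\Big(\mathbf E\sin^2\big(\tfrac12\operatorname{Re}(z\tilde\zeta)\big)\Big)^{1/2},\qquad D_{\mathcal J}(\eta)=\sum_{j\in\mathcal J}\|\psi_\eta(j)\|^2.$$
The function $\|\cdot\|$ is even and subadditive, and $|\mathbf Ee^{i\operatorname{Re}(z\zeta)}|^2=1-2\|z\|^2$. By (A), $\sum_j\|\chi_j\|^2\ll1$. So the left side in Theorem 3.1 is at most
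$$\exp\Big(-\sum_{j\in\mathcal J}\|\psi_\eta(j)+\chi_j\|^2\Big)\ll\exp\big(-\tfrac12D_{\mathcal J}(\eta)\big).$$
Writing $\rho=\rho(\mathbf x)$, it suffices to prove, in the stated ranges of $\eta$, that
$$D_{\mathcal J}(\eta)\ge c\rho^{16k}|\eta|^\gamma-C.\tag{9.1}$$

Shifts of the index act linearly on $\eta$:
$$\psi_\eta(j+h)=\psi_{T^h\eta}(j),\qquad(T^h\eta)_r=e^{ihx_r}\Big(\eta_r^1+\frac{ih}n\eta_r^2,\ \eta_r^2\Big).$$
Call $\mathcal J\subset\{0,\dots,n\}$ an *$(l,m)$-set* if it contains all but at most $m$ points of an interval with $l$ points. In that case $\mathcal J\cap(\mathcal J-h)$ is an $(l-h,2m)$-set.

### 9.1. Non-degeneracy and low frequencies

The following is a version of the covariance lemma of [CN], proved with the same twisted differences.

**Lemma 9.1.** *Let $\mathcal J$ be an $(n/4,\,16^{-k}n/10)$-set. If $\beta=2$, then $\sum_{\mathcal J}|\psi_\eta(j)|^2\gg\rho^{16k}n|\eta|^2$. If $\beta=1$, the same holds with $\operatorname{Re}\psi_\eta$ in place of $\psi_\eta$.*

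*Proof.* The sequence $2\operatorname{Re}\psi_\eta$ has the same form as $\psi_\eta$, with the $2k$ frequencies $\pm x_r$. So it suffices to treat $\psi_\eta$ with $p\le2k$ frequencies at mutual distances at least $\rho/n$ modulo $2\pi$. We may assume $\rho>0$.

Choose $r$ with $|\eta_r|\ge|\eta|/\sqrt p$. For $s\ne r$ put
$$h_s=\min\big(\lfloor n/(100p)\rfloor,\lfloor\pi/d(x_r-x_s)\rfloor\big).$$
Then $|e^{ih_sx_r}-e^{ih_sx_s}|\gg\rho$. Let
$$\eta'=\prod_{s\ne r}\big(T^{h_s}-e^{ih_sx_s}\big)^2\eta.$$
The factor indexed by $s$ annihilates block $s$, so $\eta'$ is supported on block $r$. On that block each of the $2(p-1)$ linear factors is triangular, with inverse of norm $O(\rho^{-2})$. Hence $|\eta'_r|\gg\rho^{4p}|\eta|$.

Applying the linear factors one at a time gives a set $\mathcal J'$ of at least $n/10$ points such that
$$\sum_{\mathcal J}|\psi_\eta(j)|^2\gg\sum_{\mathcal J'}|\psi_{\eta'}(j)|^2=\sum_{\mathcal J'}\big|(\eta'_r)^1+iu_j(\eta'_r)^2\big|^2\gg n|\eta_r'|^2.$$
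The last step holds because the values $u_j$, $j\in\mathcal J'$, are bounded and have variance $\gg1$. $\square$

Let $0<|\eta|\le2\sqrt k\,n^{1/4}$ and $t=2k|\eta|$. Then $t\le n^{1/3}$ and $|\psi_\eta(j)|\le t$ for $0\le j\le n$. For $|z|\le t$, the inequality $\sin^2(y/2)\ge y^2/8$ on $[-1,1]$ and (B) give
$$n\|z\|^2\gg\frac{|z|^2}{t^2}\,(c_0t^{8\gamma}-C_0)_+,$$
with $|z|$ replaced by $|\operatorname{Re}z|$ when $\beta=1$. For $\mathcal J$ as in Lemma 9.1, summing over $j$ yields
$$D_{\mathcal J}(\eta)\ge c\rho^{16k}|\eta|^{8\gamma}-C\qquad(|\eta|\le2\sqrt k\,n^{1/4}).\tag{9.2}$$
This proves (9.1) in that range.

### 9.2. Reduction of high frequencies

Assume now that every $x_r$ is smooth, and put $\delta=\kappa/(2k)$.

**Lemma 9.2.** *For every $\eta\ne0$ and every $\vartheta\in[n^{-\delta},1/(2\sqrt k)]$ there is an integer $1\le h\le\pi n^{1-\kappa}$ such that*
$$\vartheta|\eta|/3\le|(T^h-1)\eta|\le\vartheta|\eta|.$$

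*Proof.* Dirichlet's theorem gives $1\le q\le n^\kappa$ with $d(qx_r)\ll n^{-\kappa/k}$ for all $r$. Put
$$g(m)=|(T^{2^mq}-1)\eta|/|\eta|.$$
Then $g(0)\ll n^{-\kappa/k}+n^{\kappa-1}$, so $g(0)\le\vartheta$. Since $T^{2h}-1=(T^h+1)(T^h-1)$, we have $g(m+1)\le3g(m)$ as long as $2^mq\le n$.

Choose $r$ with $|\eta_r|\ge|\eta|/\sqrt k$, and let $m_*$ be least with $2^{m_*}d(qx_r)\ge\pi/2$. Then $2^{m_*}d(qx_r)<\pi$. Smoothness gives $d(qx_r)\ge n^{-1+2\kappa}$, so $h_*=2^{m_*}q\le\pi n^{1-\kappa}$. Looking only at block $r$,
$$g(m_*)\ge(\sqrt2-h_*/n)/\sqrt k>\vartheta.$$
Take the first $m$ with $g(m+1)>\vartheta$, and set $h=2^mq$. $\square$

Suppose $2\sqrt k\,n^{1/4}<|\eta|\le n^2$. Apply Lemma 9.2 with $\vartheta=\max(n^{-\delta},n^{1/4}/|\eta|)$, and put $\eta'=(T^h-1)\eta$. Then
$$n^{1/4}/3\le|\eta'|\le\max(n^{-\delta}|\eta|,n^{1/4}).$$
Since $\psi_{\eta'}(j)=\psi_\eta(j+h)-\psi_\eta(j)$, subadditivity gives
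$$D_{\mathcal J\cap(\mathcal J-h)}(\eta')\le4D_{\mathcal J}(\eta).$$

Repeat this step until the norm is at most $2\sqrt k\,n^{1/4}$. At most $N=\lceil2/\delta\rceil+1$ steps are needed. We end with a vector $\eta''$ satisfying $|\eta''|\ge n^{1/4}/3$, and an $(n/3-o(n),\,2^N\varepsilon n)$-set $\mathcal J''$.

Choose $\varepsilon=2^{-N}16^{-k}/10$. Then (9.2) applies to $\eta''$ and $\mathcal J''$, and
$$D_{\mathcal J}(\eta)\ge4^{-N}D_{\mathcal J''}(\eta'')\ge c\rho^{16k}n^{2\gamma}-C\ge c\rho^{16k}|\eta|^\gamma-C.$$
This proves (9.1), and with it Theorem 3.1. $\square$

## References

[Br] L. Breiman, *Probability*, Addison-Wesley, 1968.

[CN] N. A. Cook and H. H. Nguyen, Universality of the minimum modulus for random trigonometric polynomials, *Discrete Analysis* 2021:20.

[CNYZ] N. A. Cook, H. H. Nguyen, O. Yakir and O. Zeitouni, Universality of Poisson limits for moduli of roots of Kac polynomials, arXiv:2105.08592.

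[Es] C. G. Esseen, On the concentration function of a sum of independent random variables, *Z. Wahrsch. Verw. Gebiete* 9 (1968), 290–308.

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[FL] D. Freedman and D. Lane, The empirical distribution of the Fourier coefficients of a sequence of independent, identically distributed long-tailed random variables, *Z. Wahrsch. Verw. Gebiete* 58 (1981), 21–39.

[IKM] A. Iksanov, Z. Kabluchko and A. Marynych, Local universality for real roots of random trigonometric polynomials, arXiv:1601.05740.

[Ka] B. S. Kashin, The properties of random trigonometric polynomials with ±1 coefficients, *Vestnik Moskov. Univ. Ser. I Mat. Mekh.* (1987), no. 5.

[Kn] K. Knight, On the empirical measure of the Fourier coefficients with infinite variance data, *Statist. Probab. Lett.* 12 (1991).

[Ko] S. V. Konyagin, On the minimum modulus of random trigonometric polynomials with coefficients ±1, *Mat. Zametki* 56 (1994).

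[KS] S. V. Konyagin and W. Schlag, Lower bounds for the absolute value of random polynomials on a neighborhood of the unit circle, *Trans. Amer. Math. Soc.* 351 (1999), 4963–4980.

[Li] J. E. Littlewood, On polynomials $\sum\pm z^m$, $\sum e^{\alpha_mi}z^m$, $z=e^{\theta i}$, *J. London Math. Soc.* 41 (1966).

[MY] M. Michelen and O. Yakir, Limit law for root separation in random polynomials, arXiv:2505.02723.

[TV] T. Tao and V. Vu, Random matrices: the circular law, *Commun. Contemp. Math.* 10 (2008).

[YZ] O. Yakir and O. Zeitouni, The minimum modulus of Gaussian trigonometric polynomials, arXiv:2006.08943.
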